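\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LU}{\Lambda_{\mathrm U}}
\newcommand{\ba}{\overline{\alpha}}

\begin{document}

\title[The gluing formula for the immersed two-sphere]{A short proof of the gluing formula\\ for the immersed two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

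\begin{abstract}
Hong, Kim and Lau showed that the deformation space of the nodal Lagrangian sphere is glued to that of its smoothing by $u=y$, $uv=1+x$. We prove this from two explicit holomorphic strips and one gradient flow line. Unobstructedness follows from a single $A_\infty$ relation, and the obstructed constant polygons at the node are used to cancel the higher order terms instead of being computed. No anti-symplectic involution, second smoothing or wall-crossing formula is needed. The formulas for the second smoothing then follow from one more count of strips.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the picture of Strominger, Yau and Zaslow \cite{SYZ}, a mirror is assembled from the deformation spaces of the fibers of a Lagrangian torus fibration. The smooth fibers do not account for all of it. Already in real dimension four there are nodal fibers, which are immersed spheres with one double point, and each of them carries a point of the mirror that the tori miss.

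Hong, Kim and Lau \cite{HKL} supplied this point by gluing the Maurer-Cartan space of the immersed sphere to the torus charts along isomorphisms in the Fukaya category. Their gluing formula is the main theorem of \cite{HKL}, and the mirrors of $\mathrm{Gr}(2,\C^n)$ and $\mathrm{OG}(1,\C^5)$ are derived from it there. Our aim is a shorter proof of this formula. We do not revisit the applications.

\subsection{The nodal fiber and its smoothings}
Let $\bL_0$ be the immersed sphere in the local model of a nodal fiber, recalled in Section~\ref{sec:main}. Its double point gives two generators $U,V$ of degree one. Smoothing at $U$ gives the Chekanov torus $\bL_1$. Let $\nabla^{x,y}$ be the flat connection on $\bL_1$ with holonomy $x$ along the vanishing circle and $y$ along a complementary circle.

\begin{thmx}[Theorem~\ref{thm:main}; {\cite[Theorem A]{HKL}}]\label{thm:A}
There are a perfect Morse function on the two-sphere and a system of perturbations with the following property. For $u,v\in\Lambda_0$ with $uv\in\Lambda_+$, the pair $(\bL_0,uU+vV)$ is unobstructed, and for $x,y\in\LU$,
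\[
(\bL_0,uU+vV)\cong(\bL_1,\nabla^{x,y})
\quad\Longleftrightarrow\quad u=y,\quad uv=1+x .
\]
\end{thmx}

The complete statement \cite[Theorem 3.7]{HKL} also involves the other smoothing, the Clifford torus $\bL_2$.

\begin{thmx}[Theorem~\ref{thm:clifford}]\label{thm:B}
With the same choices, $\bL_2$ is glued to $\bL_0$ by $x_2=uv-1$, $y_2=v^{-1}$, and to $\bL_1$ by $x_1=x_2$, $y_1=y_2(1+x_2)$.
\end{thmx}

\subsection{The method}
Constant polygons at the double point have obstructed moduli spaces, and they multiply the counts by unknown power series in $t=uv$. The proof in \cite{HKL} deals with them in three steps. It cancels their contributions to $m_0$ by an anti-symplectic involution, which takes equivariant perturbations and a comparison of orientations. It positions Morse flow lines and gauge cycles so as to miss the strips. Finally, it finds the one remaining series from the Clifford torus, a count of triangles and the wall-crossing formula.

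Our proof of Theorem~\ref{thm:A} has none of these steps, and it computes leading terms only. These show that the degree zero morphism from $\bL_1$ to $\bL_0$ is closed exactly when
\begin{equation}\label{eq:intro}
y=u\,(1+O(t)),\qquad 1+x=uv\,(1+O(t)).
\end{equation}
Since \eqref{eq:intro} has a solution for every $t$, the formula for $m_1\circ m_1$ forces $m_0=0$. It remains to remove the error terms. The constant polygons with inputs $U,V,\dots,U$ and output $U$ have virtual dimension $-1$, so a perturbation of their moduli space is a nowhere zero section. Such a section can be twisted by any element of $\pi_d(S^d)=\Z$, and twisting changes the coordinate $u$ by a multiple of $ut^k$. Together with the same move for $v$, this cancels the errors order by order.

\begin{remark}
The statement in \cite{HKL} names only the Morse function as a choice. The dependence on perturbations is pointed out in its introduction and is otherwise left implicit. Both choices are needed: the twisting just described shows that the formula cannot hold for all perturbations, whatever the Morse function. See Remarks~\ref{rmk:any} and~\ref{rmk:compare} for what is true with arbitrary perturbations.
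\end{remark}

\begin{remark}
The local model is that of Auroux \cite{Aur}. The gluing by isomorphisms is taken from \cite{HL,HKL}, and \cite{HKL} attributes the use of the immersed sphere to Fukaya. Counting strips as sections of the conic fibration goes back to Seidel \cite{Seibook,Seinote}. A closed morphism is used to compare disk potentials in \cite{PT,HKL}; we apply the same identity to the obstruction. Hu, Lau and Tan \cite{HLT} absorb constant polygons into a formal change of coordinates in order to normalize Maurer-Cartan relations; see also \cite{HoLT}. Here we normalize the gluing map, and realize the change of coordinates by perturbations. In Section~\ref{sec:clifford} we compose isomorphisms through $\bL_0$, an idea of \cite{HKL}.
\end{remark}

\begin{remark}
Two other approaches rest on symplectic field theory. Dimitroglou Rizell, Ekholm and Tonkonog \cite{DET} obtain the same substitution for disk potentials from the Chekanov-Eliashberg algebra of the Hopf link. Palmer and Woodward \cite{PW} prove a general surgery theorem by neck stretching, also for suitably chosen perturbations, and with an additional hypothesis in dimension two.
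\end{remark}

\subsection*{Notations}
We write $\Lambda$ for the Novikov field over $\C$ with parameter $T$. The subsets $\Lambda_0$, $\Lambda_+$ and $\LU$ consist of the elements of non-negative, positive and zero valuation, and $\Lambda^\times=\Lambda\setminus\{0\}$. Throughout, $b=uU+vV$ with $u,v\in\Lambda_0$ and $t:=uv\in\Lambda_+$.

\section{Review of the pearl model}\label{sec:review}

We work on the same foundations as \cite{HKL}. The operations are those of \cite{FOOO,AJ}, transferred to Morse complexes as in \cite{FOOOcan}. See \cite[Section 2.2]{HKLZ} for a description of this model, and \cite{Fuk} for collections of cleanly intersecting immersions.

The complex $CF(L,L')$ is generated by the critical points of generic Morse functions on the components of the fiber product of $L$ and $L'$. The operation $m_k$ counts \emph{pearl trees}, that is, stable holomorphic polygons joined by gradient lines. A tree has a rational multiplicity, and is weighted by $T^{\mathrm{area}}$ and by its boundary holonomy. All our Morse functions are perfect. An input of Morse degree zero then imposes no constraint, while an input of top degree forces a polygon through that critical point. For the output the two roles are reversed. We use the following general properties.

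\begin{enumerate}
\item[(F1)] The operation $m_k$ has degree $2-k$, and the curved $A_\infty$ relations hold. For an unobstructed object, the degree zero critical point is a cohomological unit.
\item[(F2)] A compactified moduli space of trees which is regular before perturbation contributes the signed number of its points. In particular an empty one contributes zero.
\item[(F3)] The perturbations are chosen inductively. At each step one may take any small transverse multisection extending the one given on the boundary. Two systems of perturbations are related by an $A_\infty$ isomorphism $f$. Suppose that no Lagrangian bounds a non-constant polygon by itself, and that the systems agree on polygons with fewer than $n$ inputs, where $n\geq2$. Then on $CF(L,L)$ we have $f_0=0$, $f_1=\mathrm{id}$ and $f_j=0$ for $1<j<n$, and $f_n$ counts the zeros of a homotopy between the systems on the moduli spaces of virtual dimension $-1$.
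\end{enumerate}
In the references these constructions are carried out to each finite order, followed by a limit. Our use of (F3) is also order by order.

From now on $m_k$ includes all insertions of $b$. An object is \emph{unobstructed} if its $m_0$ vanishes, and $\cong$ means isomorphism in the cohomology category. Each complex below vanishes in negative degrees and has a single generator in degree zero, which gives a simple criterion.

\begin{lemma}\label{lem:criterion}
Let $L,L'$ be unobstructed, and let $\alpha$ and $\ba$ generate $CF^0(L,L')$ and $CF^0(L',L)$. Then $L\cong L'$ if and only if $\alpha$ and $\ba$ are closed and $m_2(\alpha,\ba)\neq0$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. If they hold, then in cohomology $\alpha\ba=c\,\one_L$ with $c\neq0$, and $\ba\alpha=c'\,\one_{L'}$. Computing $\alpha\ba\alpha$ in two ways gives $c'=c$.
\end{proof}

The generators $U,V$ are defined up to sign, and changing the spin structure of a torus amounts to changing the signs of its holonomy variables. We fix these conventions in the course of the proof, so no orientation has to be computed.

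\section{Gluing the immersed sphere to its smoothing}\label{sec:main}

Fix $\varepsilon>0$, and let $M=\{(z,w)\in\C^2: zw\neq\varepsilon\}$ with its standard K\"ahler structure. The map $\Pi(z,w)=zw=:\zeta$ is invariant under the circle action $(e^{-i\theta}z,e^{i\theta}w)$. Take three smooth closed disks $D_0,D_1,D_2\subset\C$ with $\varepsilon$ in their interiors and with boundaries $\gamma_i$, such that
\[
0\in\gamma_0,\qquad 0\notin D_1,\qquad 0\in\operatorname{int}D_2 ,
\]
and any two of the curves meet transversally in two points; see Figure~\ref{fig:base}. On $\{|z|=|w|\}$ the standard Liouville form is the pullback of $\frac12|\zeta|\,d\arg\zeta$. The three disks are required to have the same area, meaning that this form has the same integral over each $\gamma_i$. Put
\[
\bL_i=\{(z,w): |z|=|w|,\ zw\in\gamma_i\}.
\]
Then $\bL_0$ is the image of a sphere whose poles $q_\pm$ both map to the origin, and the tori $\bL_1,\bL_2$ are its two smoothings.

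\begin{figure}[h]
\begin{tikzpicture}[scale=0.85]
\fill[gray!25,even odd rule] (0,0) circle (2) (1,0) circle (2);
\draw (0,0) circle (2);
\draw (1,0) circle (2);
\draw[dashed] (-1,0) circle (2);
\fill (-2,0) circle (2pt);
\node[left] at (-2,0) {$0$};
\node at (0,0) {$\times$};
\node[below] at (0,-0.1) {$\varepsilon$};
\node at (-1.5,0) {$Q$};
\node at (2.5,0) {$P$};
\node at (-2.05,1) {$\gamma_0$};
\node at (3.05,1.1) {$\gamma_1$};
\node at (-3.05,1.1) {$\gamma_2$};
\end{tikzpicture}
\caption{The base curves, and the two lunes between $\gamma_0$ and $\gamma_1$.}
\label{fig:base}
\end{figure}

For $i=1,2$, let $x_i$ be the holonomy along an orbit in $\bL_i$, and $y_i$ the holonomy along the loop $\bL_i\cap\{w>0\}$, oriented counterclockwise over $\gamma_i$. In this section we write $x=x_1$, $y=y_1$, and any other lift of $\gamma_1$ would serve equally well to define $y$.

The form $dz\wedge dw/(zw-\varepsilon)$ grades the three Lagrangians. Up to a constant, its phase on $\bL_i$ is the phase of $d\zeta/(\zeta-\varepsilon)$ on $\gamma_i$, and we choose gradings which correspond under isotopy in $\C\setminus\{\varepsilon\}$. Thus $CF(\bL_0,\bL_0)$ has generators $\one,U,V,\pt$ of degrees $0,1,1,2$. For $i\neq j$, the points of $\gamma_i\cap\gamma_j$ have degrees $0$ and $1$; call them $p$ and $q$. Over them, $\bL_i$ and $\bL_j$ meet cleanly along orbits $C_p$ and $C_q$. So $CF(\bL_i,\bL_j)$ has generators
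\[
\alpha,\alpha'\in C_p\ \text{ of degrees } 0,1,\qquad
\beta,\beta'\in C_q\ \text{ of degrees } 1,2 .
\]
In $CF(\bL_j,\bL_i)$ the two circles exchange roles, and the degree zero generator $\ba$ lies on $C_q$.

Let $U$ be the branch jump made by a boundary path whose projection passes through $0$ counterclockwise along $\gamma_0$, and let $V$ be the opposite jump. In any pearl tree,
\begin{equation}\label{eq:balance}
\#U-\#V=\text{signed number of passages through $0$ of the projected $\bL_0$-boundary},
\end{equation}
where an output $U$ is counted as an input $V$ and conversely.

Subtracting a multiple of $d\arg(\zeta-\varepsilon)$ from the Liouville form makes all three Lagrangians exact, with equal primitives at $q_+$ and $q_-$. So the area of a tree is determined by its output and its inputs other than $U,V$. The area bounds the multiplicities of the projection, and hence it bounds \eqref{eq:balance} and the exponents of the $y_i$. Therefore the operations converge for $t\in\Lambda_+$, $x_i\in\LU$ and all $y_i\in\Lambda^\times$. We allow this range from now on.

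\begin{theorem}\label{thm:main}
The pair $(\bL_0,b)$ is unobstructed. For a suitable perfect Morse function on the sphere and suitable perturbations, $(\bL_0,b)\cong(\bL_1,\nabla^{x,y})$ if and only if $y=u$ and $1+x=uv$.
\end{theorem}

The Morse functions and perturbations remain arbitrary until Section~\ref{subsec:choices}.

\subsection{Holomorphic strips}\label{subsec:strips}
We call the closures of $D_i\setminus D_j$ and $D_j\setminus D_i$ the \emph{lunes} of the pair $\bL_i,\bL_j$. They have a common area $\Delta$.

\begin{lemma}\label{lem:strips}
Let $\varphi$ be a non-constant holomorphic polygon in $M$ with boundary on $\bL_i\cup\bL_j$, which switches between them at most twice. Then $\varphi$ is a section of $\Pi$ over a lune. In particular, no $\bL_i$ bounds a non-constant polygon by itself. If $0$ is not interior to the lune, the sections are
\begin{equation}\label{eq:sections}
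\varphi_\theta(\zeta)=\big(e^{-i\theta}\sqrt\zeta,\ e^{i\theta}\sqrt\zeta\big),\qquad \theta\in\R/2\pi\Z,
\end{equation}
and they are regular.
\end{lemma}

\begin{proof}
Suppose that $\Pi\circ\varphi$ is a constant $c$. If $c=0$, then $\varphi$ vanishes on the boundary. Otherwise $z$ has no zeros and has constant modulus on the boundary. In both cases $\varphi$ is constant, contrary to the assumption.

By the argument principle, $\Pi\circ\varphi$ covers each complementary region of the curves with a constant non-negative multiplicity. This is zero for the unbounded region and for the region containing $\varepsilon$. If the boundary lies on one Lagrangian, no region is left, which is impossible. Otherwise let $n,n'$ be the multiplicities of the lunes. With the boundary orientation, their two arcs on $\gamma_i$ start at the same point of $\gamma_i\cap\gamma_j$ and end at the other. The $\bL_i$-boundary of $\varphi$ projects to a single path, which as a chain is $n$ times one arc plus $n'$ times the other. Comparing endpoints gives $n+n'\leq1$. So $\Pi\circ\varphi$ is a biholomorphism onto one lune.

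Assume that $0$ is not interior to this lune. The harmonic function $\log|z/w|$ vanishes on the boundary, except possibly at $\zeta=0$. There it grows at most logarithmically, since $z,w$ are bounded and $zw=\zeta$. By the Phragm\'en-Lindel\"of principle it is zero. So $z/w$ is a constant of modulus one, which gives \eqref{eq:sections}.

The linearized problem at $\varphi_0$ is the direct sum of two problems of rank one, along the lines $z=w$ and $z=-w$. The first is that of an embedded polygon with convex corners in the $\sqrt\zeta$-plane. The second has the non-zero kernel element $\partial_\theta\varphi_\theta$. Both are surjective by automatic regularity in rank one \cite[Section 13a]{Seibook}.
\end{proof}

Note that exactly one of the sections \eqref{eq:sections} passes through a given point of $\bL_i\cup\bL_j$ over the boundary of the lune, other than the origin, and that this constraint is transverse.

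\subsection{Unobstructedness}\label{subsec:unobs}
We now consider the pair $(\bL_1,\bL_0)$, with lunes $P=\overline{D_1\setminus D_0}$ and $Q=\overline{D_0\setminus D_1}$. The first misses $0$, and the second has $0$ on its boundary.

\begin{lemma}\label{lem:closed}
There are series $X,F\in\pm1+t\,\Q[[t]]$ such that the generator $\alpha$ of $CF^0((\bL_1,\nabla^{x,y}),(\bL_0,b))$ is closed if and only if
\begin{equation}\label{eq:graph}
x=X(t),\qquad y=uF(t).
\end{equation}
The same holds for $\ba$, with possibly different series.
\end{lemma}

\begin{proof}
Let $R=\Q[x^{\pm1}][[t]]$. Call an element of $R$ \emph{simple} if it equals $\pm x^k$ modulo $t$ for some $k$. A simple element is invertible and takes values in $\LU$. Write
\[
m_1(\alpha)=B\,\alpha'+A\,\beta .
\]

The trees counted by $B$ have area zero, and their boundary on $\bL_1$ stays in $C_p$. So $B\in R$ by \eqref{eq:balance}. Modulo $t$ it counts the two gradient lines from $\alpha$ to $\alpha'$, which together form an orbit. Hence $B(x,0)=\pm x^k(x-\sigma)$ for a sign $\sigma$. The root $\sigma$ has multiplicity one, so we can solve $B(X(t),t)=0$ order by order with $X(0)=\sigma$. Then $B$ is the product of $x-X(t)$ and a simple element.

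The trees counted by $A$ have area $\Delta$. Each of them has one non-constant polygon, which is a section over $P$ or over $Q$. The number \eqref{eq:balance} is $0$ in the first case and $1$ in the second. The boundary paths on $\bL_1$ in the two cases differ by a loop which goes once counterclockwise around $\gamma_1$. So, up to a power of $y$ coming from the trivializations,
\[
A=T^\Delta\,(y\,A_P-u\,A_Q),\qquad A_P,A_Q\in R .
\]
Modulo $t$, the element $A_P$ counts the sections over $P$ through $\beta$, and $A_Q$ counts those over $Q$, with their single corner $U$. There is one of each, and no marked point is left to stabilize a constant component. So $A_P$ and $A_Q$ are simple by (F2). Take $F=A_Q/A_P$, evaluated at $x=X(t)$.

For $\ba$ the same sections occur, with $p$ and $q$ exchanged.
\end{proof}

We fix the spin structure of $\bL_1$ and the sign of $U$ so that $X(0)=-1$ and $F(0)=1$.

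\begin{lemma}\label{lem:unobs}
The pair $(\bL_0,b)$ is unobstructed, and so are the tori with any flat connections.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strips}, only constant polygons contribute to $m_0$. So it vanishes for the tori. For $(\bL_0,b)$, the grading and \eqref{eq:balance} give $m_0=h(t)\,\pt$ for some power series $h$. Given $t\in\Lambda_+$, take $u=1$ and $v=t$, and define $x,y\in\LU$ by \eqref{eq:graph}. Then $\alpha$ is closed, and the $A_\infty$ relation reads
\[
0=m_1(m_1(\alpha))=\pm\,h(t)\,m_2(\alpha,\pt).
\]
The coefficient of $\beta'$ in $m_2(\alpha,\pt)$ counts trees through $\pt$, with no constraint on $C_p$ or $C_q$. The point $\pt$ lies over the boundary of exactly one lune, and on exactly one section. So this coefficient lies in $T^\Delta(\pm1+\Lambda_+)$, and $h(t)=0$.
\end{proof}

\subsection{Gluing of the two charts}\label{subsec:gluing}

\begin{proposition}\label{prop:iso}
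We have $(\bL_1,\nabla^{x,y})\cong(\bL_0,b)$ if and only if \eqref{eq:graph} holds.
\end{proposition}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:criterion} and~\ref{lem:closed}. Conversely, assume \eqref{eq:graph} and put $\nabla=\nabla^{x,y}$. Then $u\neq0$, so Lemma~\ref{lem:closed} gives a connection $\nabla'$ for which $\ba\in CF^0((\bL_0,b),(\bL_1,\nabla'))$ is closed. Write
\[
m_2(\alpha,\ba)=c\cdot e\ \in CF^0((\bL_1,\nabla),(\bL_1,\nabla')),
\]
where $e$ is the degree zero critical point of $\bL_1$. Every tree counted by $c$ contains a section through $e$, and there is exactly one such section. Hence $c$ is the product of $T^\Delta$, a monomial in $u$ and the holonomies, and an element of $\pm1+\Lambda_+$. In particular $c\neq0$.

By the Leibniz rule, $e$ is closed. Since $\bL_1$ bounds no non-constant disk, the differential here is the Morse differential with coefficients in $\mathrm{Hom}(\nabla,\nabla')$. So this local system has a non-zero flat section, and $\nabla'=\nabla$. Now apply Lemma~\ref{lem:criterion}.
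\end{proof}

\subsection{Choices of the Morse function and the perturbations}\label{subsec:choices}
Identify the sphere with the round one so that $q_\pm$ are the poles and $C_p$ is the equator. As Morse function take a generic linear height function. The gradient lines from $q_+$ and $q_-$ to $\pt$ then form one meridian, which crosses $C_p$ once.

\begin{lemma}\label{lem:first}
For this Morse function, $X'(0)=\pm1$.
\end{lemma}

\begin{proof}
The coefficient of $t$ in $B$ counts trees of constant polygons whose inputs are $\alpha$, and $U,V$ in either order. Since $C_p$ misses the double point, no constant polygon meets both. So $U$ and $V$ lie on a constant triangle, whose output is $q_+$ for one order and $q_-$ for the other. A gradient line leads from this output to a constant triangle in $C_p$, situated on a gradient line from $\alpha$ to $\alpha'$. Both triangles are constant strips with a marked point, and so they are regular. There is one such tree for each crossing of the meridian with $C_p$. Thus $\partial_tB(-1,0)=\pm1$. We also have $\partial_xB(-1,0)=\pm1$, and the claim follows by differentiating $B(X(t),t)=0$.
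\end{proof}

Fix the sign of $V$ so that $X'(0)=1$, and put $G=(1+X)/(tF)$. Then $F$ and $G$ lie in $1+t\,\Q[[t]]$, and \eqref{eq:graph} becomes
\begin{equation}\label{eq:tilde}
y=\tilde u,\qquad 1+x=\tilde u\tilde v,\qquad\text{where }\ \tilde u=uF(t),\quad \tilde v=vG(t).
\end{equation}

\begin{lemma}\label{lem:twist}
The perturbations can be chosen so that $F=G=1$.
\end{lemma}

\begin{proof}
Suppose that $F\equiv1+rt^k$ and $G\equiv1+st^k$ modulo $t^{k+1}$, where $k\geq1$ and $r,s\in\Q$. We will achieve $r=s=0$ without changing the perturbations for polygons with fewer than $n=2k+1$ inputs. The lemma then follows by induction on $k$, since each moduli space is affected at finitely many steps only.

Let $\mathcal M_U$ be the moduli space of constant polygons at the double point with $n$ alternating inputs $U,V,\dots,U$ and with output $U$. Its interior is the space of disks with $n+1$ boundary marked points. This has dimension $2k-1\geq1$, and its points have no automorphisms. The virtual dimension is $-1$, because $m_n$ sends these inputs to degree two, whereas $U$ has degree one. So a Kuranishi chart at an interior point has some dimension $d\geq1$ and an obstruction bundle of rank $d+1$, and a transverse multisection has no zeros.

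On a small ball around this point, a branch of the given multisection is a map to $\R^{d+1}\setminus\{0\}$. Alter it in the interior of the ball, keeping its norm, by any class
\[
N\in\pi_d(\R^{d+1}\setminus\{0\})=\Z .
\]
The new branch is still small and has no zeros, so it is an allowed perturbation. A generic homotopy from the old branch to the new one, fixed outside the ball, has $N$ zeros when counted with signs. By repeating all branches several times and altering only one copy, we can make the weighted count any rational number. Do the same on the space $\mathcal M_V$, defined by exchanging $U$ and $V$, and extend the new choices to a system of perturbations.

Let $f$ be the isomorphism (F3) from the old category to the new one. Consider a tree with $n$ inputs from $\{U,V\}$ and with output $U$ or $V$. If it has several polygons, each of them has fewer than $n$ inputs, so its perturbation is unchanged. Otherwise it belongs to $\mathcal M_U$ or $\mathcal M_V$. We can therefore choose the two counts so that
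\[
f_n(b,\dots,b)=r\,ut^k\,U+s\,vt^k\,V .
\]
By \eqref{eq:balance}, the image $b'=\sum_jf_j(b,\dots,b)=u'U+v'V$ of $b$ then satisfies
\[
u'=u\big(1+rt^k+O(t^{k+1})\big),\qquad v'=v\big(1+st^k+O(t^{k+1})\big).
\]
The functor $f$ takes $(\bL_0,b)$ to $(\bL_0,b')$, fixes $(\bL_1,\nabla^{x,y})$, and preserves isomorphisms. Applying \eqref{eq:tilde} in both categories gives
\[
u'F_{\mathrm{new}}(u'v')=uF(t),\qquad v'G_{\mathrm{new}}(u'v')=vG(t).
\]
Since $u'v'=t+O(t^2)$, we get $F_{\mathrm{new}}\equiv G_{\mathrm{new}}\equiv1$ modulo $t^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lem:unobs}. The second follows from Proposition~\ref{prop:iso}, equation \eqref{eq:tilde} and Lemma~\ref{lem:twist}.
\end{proof}

\begin{remark}\label{rmk:any}
For arbitrary perturbations, \eqref{eq:tilde} says that the gluing formula holds in the coordinates $(\tilde u,\tilde v)$. Property (F3) is used only to make these equal to $(u,v)$.
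\end{remark}

\section{Completing the mirror with the Clifford torus}\label{sec:clifford}

We keep the choices of Theorem~\ref{thm:main}. They put no condition on the Morse function of $\bL_1$, so we may assume that $e$ lies over $\gamma_1\setminus D_2$.

\begin{theorem}\label{thm:clifford}
For $x_i\in\LU$ and $y_i\in\Lambda^\times$, the following hold.
\begin{enumerate}
\item $(\bL_2,\nabla^{x_2,y_2})\cong(\bL_0,b)$ if and only if $x_2=uv-1$ and $vy_2=1$.
\item $(\bL_1,\nabla^{x_1,y_1})\cong(\bL_2,\nabla^{x_2,y_2})$ if and only if $x_1=x_2$ and $y_1=y_2(1+x_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proofs of Lemma~\ref{lem:closed} and Proposition~\ref{prop:iso} apply to $(\bL_2,\bL_0)$ with one change. The lune through $0$ is now $\overline{D_2\setminus D_0}$, whose boundary runs clockwise along $\gamma_0$ and counterclockwise along $\gamma_2$. So its weight relative to the other lune is $vy_2$ instead of $u/y$. Therefore
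\begin{equation}\label{eq:L2}
(\bL_2,\nabla^{x_2,y_2})\cong(\bL_0,b)\quad\Longleftrightarrow\quad x_2=X_2(t),\quad y_2\,v\,G_2(t)=1
\end{equation}
for some $X_2,G_2\in\pm1+t\,\Q[[t]]$. Choose the spin structure of $\bL_2$ so that $X_2(0)=-1$ and $G_2(0)=1$. Composing isomorphisms through $(\bL_0,U+tV)$, we obtain
\begin{equation}\label{eq:chain}
(\bL_1,\nabla^{t-1,\,1})\cong(\bL_2,\nabla^{X_2(t),\,1/(tG_2(t))})\qquad\text{for all }t\in\Lambda_+\setminus\{0\}.
\end{equation}

Now write $m_1(\alpha)=B\alpha'+A\beta$ in $CF(\bL_1,\bL_2)$. Both coefficients vanish for the connections in \eqref{eq:chain}. The two gradient lines in $C_p$ show that $B$ is $x_1\pm x_2$ times a monomial. Since $X_2(0)=-1$, the sign is a minus, and $X_2(t)=t-1$.

For $A$ we need the sections over $\overline{D_2\setminus D_1}$, which has $0$ in its interior. Let $\rho$ be a Riemann map from this lune to the unit disk with $\rho(0)=0$. Since $zw=\zeta$, exactly one of $z,w$ has a zero, and it is of order one. As $|z/w|=1$ on the boundary, $z/w$ is $\rho$ or $\rho^{-1}$ times a constant of modulus one. So there are two free orbits of sections. One is given by $z=e^{-i\theta}\sqrt{\zeta\rho}$, $w=\zeta/z$, and the other by exchanging $z$ and $w$. They avoid the origin. Hence their linearized problem is an extension of that of the lune by the rank one problem along the fibers, whose kernel contains the rotation. As in Lemma~\ref{lem:strips}, they are regular.

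Thus three sections pass through $\beta$, one over $\overline{D_1\setminus D_2}$ and two over $\overline{D_2\setminus D_1}$. When $x_1=x_2=x$, the exponent of $x$ in the weight of a section is, up to a common constant, the winding number of $w$ along its boundary. This is the number of zeros of $w$. So, up to a monomial factor,
\[
A=y_1-(\sigma_1+\sigma_2x)\,y_2
\]
for some signs $\sigma_1,\sigma_2$. Substituting \eqref{eq:chain} gives $tG_2(t)=\sigma_1+\sigma_2(t-1)$. Therefore $\sigma_1=\sigma_2=1$ and $G_2=1$, and \eqref{eq:L2} becomes (1).

We have also shown that $\alpha$ is closed exactly under the conditions in (2), and the same argument applies to $\ba$. The product $m_2(\alpha,\ba)$ is non-zero, since it counts the single section over $\overline{D_1\setminus D_2}$ through $e$. Lemma~\ref{lem:criterion} now gives (2).
\end{proof}

Restricting to $y_i\in\LU$, Theorems~\ref{thm:main} and~\ref{thm:clifford} give all three parts of \cite[Theorem 3.7]{HKL}. As there, the three charts glue to $\{(u,v)\in\Lambda_0^2: uv\notin1+\Lambda_+\}$.

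\begin{remark}\label{rmk:compare}
With an arbitrary perfect Morse function and arbitrary perturbations, the left side of \eqref{eq:chain} becomes $(\bL_1,\nabla^{X(t),F(t)})$. The same substitution then gives $X_2=X$ and, after fixing the signs of $V$ and $y_2$,
\[
1+X(t)=uF(t)\cdot vG_2(t).
\]
The two factors are the relative contributions of the two lunes through $0$. So the gluing formulas hold for any choices in which these contributions are exactly $u$ and $v$. This is the condition that the Morse function of \cite{HKL} is designed to ensure.
\end{remark}

\end{document}
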